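\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\diag}{\mathrm{diag}}
\allowdisplaybreaks

\begin{document}

\title{Stability Boundary and Quantum Lifetime of Bosonic Spin Currents in Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay of spin spirals, including the N\'eel state, in the SU(2)-symmetric two-component Bose-Hubbard model. We first solve the Gutzwiller stability problem without truncating the Hilbert space. Every superfluid spiral is dynamically unstable, and insulating spirals have an explicit stability boundary at every pitch and integer filling. We then prove that this boundary governs the exact quantum dynamics of insulating spirals on lattices of large coordination number $z$, uniformly in the volume. On the stable side the lifetime is at least a power of $z$. On the unstable side it is logarithmic in $z$, and we determine it up to a bounded additive error. For the N\'eel state the threshold is obtained in closed form, and the instability persists to arbitrarily weak repulsion.
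\end{abstract}

\maketitle

\section{Introduction}

Two-component bosons in optical lattices can be prepared in magnetic patterns far from their ferromagnetic ground state. Experiments have followed the relaxation of spin spirals \cite{Hild,Jepsen} and of antiferromagnetic order \cite{Brown,Sun}. Such a pattern is lost quickly if it has a dynamical instability (DI), that is, a collective mode of complex frequency. One therefore wants to know where the DI occurs and how long the quantum state survives on either side of its onset.

Spin-current instabilities have been studied in weakly interacting condensates \cite{Law,Cherng} and in the Heisenberg limit \cite{Rodriguez}. The intermediate regime was treated by Hui, Barnett, Sensarma and Das Sarma \cite{Hui}, using a Gutzwiller ansatz at unit filling with at most two bosons per site. They computed a stability diagram and found the N\'eel state to be unstable below about $0.51$ times the critical interaction of the Mott transition. They regarded their weak-coupling results as suspect, and left open the effect of enlarging the Hilbert space. Later Gutzwiller studies addressed currents of spin-1 bosons \cite{Asaoka,Yamashika}.

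Less is known about the exact dynamics. Exponential growth of correlations follows from a formal expansion in the inverse coordination number $1/z$ \cite{Navez}, and unstable mean-field states are expected to break down after a logarithmic time \cite{HanWu,Defenu}. A logarithmic breakdown has been proved for classical particles \cite{HanKwan}. The closest rigorous result is that of Farhat, P\'erice and Petrat \cite{FPP}, who derived the homogeneous Gutzwiller dynamics of spinless bosons with an error bound of order $z^{-1/2}e^{C(1+t^7)}$. That bound becomes uninformative well before times of order $\ln z$. For weakly coupled gases there are volume-independent results on fixed time intervals \cite{Ferretti}, and polynomially long times have been reached near a stable condensate \cite{Benedikter}.

We obtain three results. (i) We determine the stability diagram of the untruncated Gutzwiller theory for spirals along the lattice diagonal, in every dimension and at every pitch and integer filling. (ii) For insulating spirals on a family of lattices with large $z$, we prove that the same boundary separates logarithmic from at least polynomial lifetimes under the full Schr\"odinger equation. On the unstable side our upper and lower bounds agree up to a constant factor until a finite fraction of the sites has decayed. (iii) For the N\'eel state we find the threshold and growth rate analytically, which answers the question left open in Ref.~\cite{Hui}, and we obtain the lifetime including its $\ln\ln z$ correction.

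Section~\ref{sec:model} defines the model and the states. Section~\ref{sec:spin} treats the superfluid spirals, the insulating spirals and the quantum dynamics in turn. Section~\ref{sec:neel} applies the results to the N\'eel state, and Sec.~\ref{sec:concl} concludes. The proofs are completed in the appendices.

\section{Spin Spirals of Lattice Bosons\label{sec:model}}

We consider the Hamiltonian
\begin{gather}
H=-\frac{J}{z}\sum_{\av{ij}\sigma}\big(a_{i\sigma}^\dagger a_{j\sigma}+\mathrm{h.c.}\big)+\sum_i h_i,\label{eq:H}\\
h=\frac U2(\hat n-n)(\hat n-n+1),\nonumber
\end{gather}
where $U,J>0$, $\hat n$ is the total occupation of a site, and $n\ge1$ is an integer. Thus $J$ is the quantity $zt$ of Ref.~\cite{Hui}.

To vary $z$ at fixed band structure, we place a cell of $N$ sites at each point $x$ of a $d$-dimensional cubic lattice of side $L\ge3$. Each site is linked to all sites of the adjacent cells, so that $z=2dN$. The ordinary cubic lattice is $N=1$.

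A spiral of pitch $0<p\le\pi$ along the diagonal becomes uniform in the rotating frame $a_i=\exp(-i\sigma^yp\sum_\nu x_\nu/2)\,b_i$, in which we impose periodic boundary conditions. The components $b_1$ and $b_2$ are parallel and antiparallel to the local spin. With $B_x=N^{-1/2}\sum_{i\in x}b_i$, the hopping term is $\sum_xB_x^\dagger\cdot(\epsilon B)_x$. The kernel $\epsilon$ is real, and its Fourier transform is
\begin{gather}
\epsilon_k=-u_k-v_k\sigma^y,\\
u_k=\frac{Jc_p}{d}\sum_\nu\cos k_\nu,\qquad v_k=\frac{Js_p}{d}\sum_\nu\sin k_\nu,\nonumber
\end{gather}
where $c_p=\cos(p/2)$ and $s_p=\sin(p/2)$.

The Gutzwiller approximation gives each site of cell $x$ a state $f_x$ in the full two-mode Fock space, with
\begin{equation}
i\dot f_x=\big[h+(\epsilon\psi)_x\cdot b^\dagger+(\epsilon\psi)_x^*\cdot b\big]f_x\label{eq:GW}
\end{equation}
and $\psi_x=\av{f_x,bf_x}$. This equation does not depend on $N$. We consider two kinds of stationary spirals:
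\begin{itemize}
\item A \emph{superfluid spiral} has $f_x=f$, where $f$ is the ground state of $h_\eta=h-\mu\hat n-\eta(b_1+b_1^\dagger)$ for some real $\mu$, and $\eta=Jc_p\av{f,b_1f}>0$. This requires $p<\pi$.
\item An \emph{insulating spiral} has $f_x=|n,0\rangle$. It is stationary for all parameters. At filling $n$ it is the variational state on the Mott side of the line $U=U_cc_p$, where $U_c=(\sqrt n+\sqrt{n+1})^2J$.
\end{itemize}
The N\'eel state is the insulating spiral with $p=\pi$. In the Gutzwiller analysis $k$ ranges over the whole Brillouin zone.

\section{Spin Current Instabilities in the Full Hilbert Space\label{sec:spin}}

\subsection{Superfluid Spirals}

\begin{theorem}\label{th:sf}
Every superfluid spiral, at any density and interaction, has an exponentially growing mode of the linearized Eq.~(\ref{eq:GW}).
\end{theorem}

The proof needs only static response functions. The SU(2) and U(1) symmetries fix the single-site spin and phase susceptibilities to be $1/(Jc_p)$. The amplitude susceptibility is strictly smaller \cite{FLPP}, and we write it as $1/(Jc_p+\Delta)$ with $\Delta>0$. In Appendix~\ref{app:sf} we show that a growing mode exists whenever
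\begin{equation}
\delta_k^2<v_k^2<\delta_k^2+\Delta\delta_k,\qquad\delta_k=Jc_p-u_k.\label{eq:window}
\end{equation}
For $k=(k_0,\dots,k_0)$,
\[
v_k^2-\delta_k^2=4J^2\sin^2\frac{k_0}2\Big(\sin^2\frac p2-\sin^2\frac{k_0}2\Big).
\]
This is positive for $0<k_0<p$ and vanishes at $k_0=p$, where $\delta_k>0$. Hence Eq.~(\ref{eq:window}) holds for $k_0$ slightly below $p$.

\subsection{Insulating Spirals}

Write $|0\rangle=|n,0\rangle$. A single hop connects this state to $|1\rangle=|n+1,0\rangle$, $|2\rangle=|n,1\rangle$ or $|3\rangle=|n-1,0\rangle$. Define
\[
\xi=\big(|0\rangle\langle1|,\ |0\rangle\langle2|,\ |3\rangle\langle0|\big).
\]
Linearizing Eq.~(\ref{eq:GW}) gives $i\partial_t\av{\xi}_k=\cL_k\av{\xi}_k$, where
\begin{gather}
\cL_k=\diag(U,U,0)+\Sigma V^T\epsilon_kV,\label{eq:L}\\
\Sigma=\diag(1,1,-1),\quad
V=\begin{pmatrix}\sqrt{n+1}&0&\sqrt n\\0&1&0\end{pmatrix}.\nonumber
\end{gather}
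All other amplitudes decouple and have real frequencies. Let $\Gamma_k$ be the largest imaginary part of an eigenvalue of $\cL_k$, and let $\Gamma=\max_k\Gamma_k$. We also introduce
\[
A_1(\omega)=\frac{\omega(U-\omega)}{\omega+nU},\qquad A_2(\omega)=U-\omega,
\]
and their mean $\bar A=(A_1+A_2)/2$.

\begin{theorem}\label{th:mott}
Let $J_*=\max_{0<\omega<U}j(\omega)$, where
\begin{equation}
j(\omega)=\begin{cases}
A_1/c_p,&c_p^2\bar A\ge A_1,\\[2pt]
\sqrt{A_1A_2-c_p^2\bar A^2}\,\big/s_p,&c_p^2\bar A<A_1.
\end{cases}\label{eq:j}
\end{equation}
If $J<J_*$, then $e^{-i\cL_kt}$ is bounded uniformly in $k$ and $t$. If $J>J_*$, then $\Gamma>0$.
\end{theorem}

The proof is in Appendix~\ref{app:mott}. The boundary does not depend on $d$.

To compare it with the Mott line, note that $j\le A_1/c_p$, with equality only in the first case of Eq.~(\ref{eq:j}). The maximum of $A_1$ is $U/(\sqrt n+\sqrt{n+1})^2$, attained at $\omega_0=U[\sqrt{n(n+1)}-n]$. The two lines therefore coincide exactly when
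\begin{equation}
c_p^2\ge\frac{2\omega_0}{2\omega_0+nU},
\end{equation}
which for $n=1$ means $p\le0.530\pi$. At larger pitch the DI extends into the insulator. Together with Theorem~\ref{th:sf}, this shows that $J=J_*$ is the entire stability boundary at integer filling.

\subsection{Exact Quantum Dynamics}

We now prepare the insulating spiral and evolve it with the full Hamiltonian~(\ref{eq:H}). Let $\rho(t)$ be the probability that a given site is not in its initial state. Let $m(t)=\av{\hat n_1-\hat n_2}/n$ be the spiral order parameter.

\begin{theorem}\label{th:q}
There are constants $C$ and $L_0$, depending only on $d,n,p,U,J$, such that the following holds for all $N\ge1$, $L\ge L_0$ and $t\ge0$.

(a) If $J<J_*$, then
\begin{equation}
\rho(t)\le C\,\frac{(1+t)^{d+4}}{N}.\label{eq:stable}
\end{equation}

(b) If $J>J_*$, let $g(t)=L^{-d}\sum_ke^{2\Gamma_kt}$. Then
\begin{equation}
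\frac{g(t)}{CN}\le\rho(t)\le C\,\frac{g(t)}{N}.\label{eq:unstable}
\end{equation}
The upper bound holds at all times, and the lower bound holds whenever $C\le g(t)\le N/C$.

Both upper bounds also hold for $1-m(t)$. For the N\'eel state, so does the lower bound.
\end{theorem}

Define the lifetime $\tau$ as the first time at which $\rho$ reaches a fixed level $\rho_0\in(0,C^{-2}]$. For $J<J_*$, Eq.~(\ref{eq:stable}) gives $\tau\ge\mathrm{const}\times z^{1/(d+4)}$. For $J>J_*$ and large $N$, Eq.~(\ref{eq:unstable}) shows that $g(\tau)/N$ lies between two positive constants. Since $g$ grows exponentially [Eq.~(\ref{eq:ggrow})], this fixes $\tau$ up to a bounded error.

The main obstacle to a proof is that a large system contains rare regions in which fluctuations become nonlinear early. The total number of excitations is therefore not a useful control parameter. In Appendix~\ref{app:q} we count only the excitations in the backward light cone of one cell, and add the excitations that the linear theory predicts they will generate. A bounded function of this operator obeys a closed differential inequality.

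\section{Lifetime of the N\'eel State\label{sec:neel}}

At $p=\pi$ we have $u_k=0$, and the eigenvalues of $\cL_k$ solve
\begin{equation}
\omega(\omega-U)^2=v_k^2(\omega+nU).\label{eq:cubic}
\end{equation}
Put $E=v_k^2/U^2$, which covers the interval $[0,J^2/U^2]$. The discriminant of the cubic is
\[
U^6E\big[4E^2-(27n^2+36n+8)E+4(n+1)\big].
\]
It is negative for some $k$ precisely when $U<U_*$, where
\begin{equation}
\frac{U_*^2}{J^2}=\frac{27n^2+36n+8+\sqrt{n(9n+8)^3}}{8(n+1)}.\label{eq:Ustar}
\end{equation}
At unit filling,
\[
\frac{U_*}{U_c}=\frac{\sqrt{71+17\sqrt{17}}}{4(3+2\sqrt2)}\approx0.5095,
\]
which identifies the value $0.51$ of Ref.~\cite{Hui}. The ratio is $0.400$ for $n=2$ and $0.340$ for $n=3$, and it behaves as $3\sqrt3/(8\sqrt n)$ at large filling.

To find the growth rate, note that Eq.~(\ref{eq:cubic}) has a real root $rU$ with $r\ge1$, and that $E=r(r-1)^2/(r+n)$ increases with $r$. By Vieta's formulas the other two roots are $U[1-r/2\pm i\sqrt{\phi(r)}]$, where
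\begin{equation}
\phi(r)=\frac{n(r-1)^2}{r+n}-\frac{(r-2)^2}{4}.
\end{equation}
The derivative $\phi'$ is concave, equals $1/2$ at $r=1$, and tends to $-\infty$. Thus $\phi$ has a single, nondegenerate maximum at some $r_n>1$, and $\phi(r_n)\ge\phi(2)>0$. Let $U_1=J/\sqrt{E(r_n)}$. Taking $L\to\infty$ first, we find two regimes.

For $U_1<U<U_*$, the rate $\Gamma_k$ has nondegenerate maxima at $k=\pm(\pi/2,\dots,\pi/2)$. Laplace's method shows that $g(t)$ is of order $t^{-d/2}e^{2\Gamma t}$.

For $0<U<U_1$, the maximum lies on the surface $|v_k|=JU/U_1$, and
\begin{equation}
\Gamma=U\sqrt{\phi(r_n)}.
\end{equation}
The distribution of $v_k$ has a continuous positive density at this value, so $g(t)$ is of order $t^{-1/2}e^{2\Gamma t}$. For $n=1$, $r_1\approx3.626$ is the largest root of $r^3-2r^2-7r+4$. Hence $\Gamma\approx0.911\,U$ for all $U<U_1\approx0.430\,J$.

Theorem~\ref{th:q} now gives the time at which the staggered magnetization first loses a fixed small fraction of its value. As $z\to\infty$,
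\begin{equation}
\begin{aligned}
\tau&=\frac{\ln z+\frac12\ln\ln z}{2\Gamma}+O(1),&&0<U<U_1,\\
\tau&=\frac{\ln z+\frac d2\ln\ln z}{2\Gamma}+O(1),&&U_1<U<U_*,\\
\tau&\ge\mathrm{const}\times z^{1/(d+4)},&&U>U_*.
\end{aligned}
\end{equation}

The weak-coupling DI is thus not an artifact of truncation, and the unstable interval has no positive lower edge. This is consistent with the real Bogoliubov frequencies found in Ref.~\cite{Hui}, because the two calculations concern different states. Bogoliubov theory expands about a coherent state on each site. At $p=\pi$ the mean field in Eq.~(\ref{eq:GW}) vanishes, so a coherent state dephases under the interaction, and the stationary N\'eel state is a number state for every $U>0$.

\section{Conclusion\label{sec:concl}}

We have determined the Gutzwiller stability boundary of diagonal spin spirals without truncation. For insulating spirals we have proved that this boundary separates two different scalings of the exact quantum lifetime.

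Theorems~\ref{th:sf} and \ref{th:mott} apply to the ordinary cubic lattice within the Gutzwiller approximation. Theorem~\ref{th:q} involves no approximation, but it is informative only for large cells and gives no quantitative error estimate at $N=1$. It does not cover superfluid initial states or the line $J=J_*$. We do not expect the exponent $1/(d+4)$ to be optimal, since superexchange suggests a time scale $zU/J^2$ on the stable side.

The mean-field predictions could be tested by preparing a N\'eel pattern in a deep lattice, as in Ref.~\cite{Brown}, and then lowering the lattice depth. The filling dependence in Eq.~(\ref{eq:Ustar}) distinguishes the onset of rapid decay from the equilibrium Mott transition.

\appendix

\section{Analysis for Superfluid Spirals\label{app:sf}}

In the sector $n_2=l$, labeled by the total occupation $j\ge l$, the diagonal of $h_\eta$ is independent of $l$. The off-diagonal entries are $-\eta\sqrt{j+1-l}$. Each sector has a positive ground state, and for $l\ge1$ its coefficients give a trial state of strictly lower energy in the sector $l=0$. So $f=\sum_jf_j|j,0\rangle$, with $f_j>0$, is the unique ground state. Its coefficients decay faster than any power. Let $E_0$ be its energy, $q$ the projector onto $f^\perp$, and $\hat h=h_\eta-E_0$ restricted to $f^\perp$. The operator $\hat h$ has a positive gap.

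\subsection{Static response}

Define $e_\sigma^\pm=q(b_\sigma^\dagger\pm b_\sigma)f$ and $\chi_\sigma^\pm=\av{e_\sigma^\pm,\hat h^{-1}e_\sigma^\pm}$. Commuting $h_\eta$ with $\hat n$ and with $b_2^\dagger b_1$ gives
\[
\hat h\,q\hat nf=\eta e_1^-,\qquad\hat h\,b_2^\dagger b_1f=\eta e_2^\pm .
\]
It follows that
\begin{equation}
\chi_1^-=\chi_2^\pm=\av{f,b_1f}/\eta=1/(Jc_p).\label{eq:ward}
\end{equation}

We also need $\chi_1^+<\chi_1^-$. This says that $\av{f,b_1f}/\eta$ has a negative derivative in $\eta$, which was proved in Lemma~11 of Ref.~\cite{FLPP} by a correlation inequality. For completeness we give an elementary proof.

Let $r_j=\sqrt{j+1}f_{j+1}/f_j$. Then $(b_1f)_j=r_jf_j$ and $(b_1^\dagger f)_j=(j/r_{j-1})f_j$, where terms with a factor $j$ are absent at $j=0$. The eigenvalue equation says that $r_j+j/r_{j-1}$ is a strictly convex quadratic in $j$. Its increments
\[
D_j=r_{j+1}-r_j+\frac1{r_j}+j\Big(\frac1{r_j}-\frac1{r_{j-1}}\Big)
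\]
are therefore increasing.

Suppose $j$ is the first index with $r_{j+1}\ge r_j$. Then $D_j\ge1/r_j$. At the first $l>j$ with $r_{l+1}<r_l$ we would have $D_l<1/r_l\le1/r_j$, a contradiction. If there is no such $l$, then $r_l$ is bounded below and so grows as $l^2$, contradicting normalizability. Thus $r_j$ is strictly decreasing.

Write $(\hat h^{-1}qb_1f)_j=\gamma_jf_j$, so that $\sum_jf_j^2\gamma_j=0$. Multiplying the equation for $\gamma$ by $f_i$ and summing over $i\le j$ gives
\[
\eta\sqrt{j+1}f_jf_{j+1}(\gamma_j-\gamma_{j+1})=\sum_{i\le j}f_i^2(r_i-\bar r)>0,
\]
where $\bar r=\sum_if_i^2r_i$. Hence $\gamma_j$ is strictly decreasing, while $j/r_{j-1}$ is strictly increasing. Their covariance is negative, so
\[
\chi_1^+-\chi_1^-=4\sum_jf_j^2\gamma_j\,j/r_{j-1}<0.
\]

\subsection{Growing mode}

Remove the rotation $e^{-i\mu\hat nt}$ and the overall phases, and write $f_x=f+\varphi_x^++i\varphi_x^-$ with real $\varphi^\pm_x\perp f$. The change of $\psi$ is $\psi^++i\psi^-$, where $\psi_\sigma^\pm=\av{e_\sigma^\pm,\varphi^\pm}$. The linearized equations are
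\[
\mp\dot\varphi^\mp=\hat h\varphi^\pm+F^\pm,\qquad F^\pm=e^\pm\cdot\epsilon\psi^\pm .
\]
For a mode proportional to $e^{ik\cdot x+\lambda t}$ with $\lambda\ge0$, they are equivalent to
\[
\varphi^\pm=-(\hat h^2+\lambda^2)^{-1}\big(\hat hF^\pm\mp\lambda F^\mp\big).
\]
Projecting on the vectors $e_\sigma^\pm$ gives a $4\times4$ system with determinant
\[
\mathcal D(\lambda)=\det\big[1+\chi(\lambda)(\epsilon_k\oplus\epsilon_k)\big].
\]
The matrix $\chi(\lambda)$ is real, continuous and diagonal in $\sigma$, and it vanishes as $\lambda\to\infty$. Multiplying the $\sigma=2$ components by $i$ makes $\epsilon_k$ real and leaves $\chi$ unchanged. Hence $\mathcal D$ is real and tends to $1$.

At $\lambda=0$, $\chi$ is diagonal with entries $\chi_\sigma^\pm$. By Eq.~(\ref{eq:ward}), $\mathcal D(0)$ is a positive multiple of
\[
(\delta_k^2-v_k^2)(\delta_k^2+\Delta\delta_k-v_k^2).
\]
This is negative under condition~(\ref{eq:window}), so $\mathcal D$ vanishes at some $\lambda>0$. This proves Theorem~\ref{th:sf}. The sign argument is a finite-rank version of a standard criterion for nonlinear waves \cite{Grillakis}.

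\section{Analysis for Insulating Spirals\label{app:mott}}

Let $M_k(\omega)=\diag(A_1,A_2)+\epsilon_k$ and $S_0=\diag(U-\omega,U-\omega,\omega)$. Then
\begin{gather*}
S_k\equiv\Sigma(\cL_k-\omega)=S_0+V^T\epsilon_kV,\\
VS_0^{-1}V^T=\diag(A_1,A_2)^{-1}.
\end{gather*}
These identities give
\begin{equation}
\det(\omega-\cL_k)=(\omega+nU)\det M_k(\omega).\label{eq:char}
\end{equation}
For $0<\omega<U$ they also show that $S_k>0$ if and only if $M_k>0$.

For $k=(k_0,\dots,k_0)$ and $y=\cos k_0$, the lower eigenvalue of $M_k$ is
\[
\ell(y,\omega)=\bar A-Jc_py-\sqrt{(A_2-\bar A)^2+J^2s_p^2(1-y^2)},
\]
and the determinant is
\begin{equation}
(Jy-c_p\bar A)^2+A_1A_2-c_p^2\bar A^2-J^2s_p^2.\label{eq:det}
\end{equation}
For general $k$, put $y=d^{-1}\sum_\nu\cos k_\nu$. Then $v_k^2\le J^2s_p^2(1-y^2)$, so the lowest eigenvalue over all $k$ is $\min_{0\le y\le1}\ell(y,\omega)$.

Fix $0<\omega<U$, so that $0<A_1<A_2$, and set $J=j(\omega)$. The trace of $M_k$ is positive because $Jc_p\le\sqrt{A_1A_2}<\bar A$. In the first case of Eq.~(\ref{eq:j}), expression~(\ref{eq:det}) decreases on $[0,1]$ and vanishes at $y=1$. In the second case it is a square that vanishes at $y=c_p\bar A/J$. This point lies in $[0,1]$ because
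\[
s_p^2(J^2-c_p^2\bar A^2)=(A_1-c_p^2\bar A)(A_2-c_p^2\bar A)>0.
\]
Thus $\min_y\ell=0$ at $J=j(\omega)$. This minimum is concave in $J$ and positive at $J=0$, so it has the sign of $j(\omega)-J$.

\emph{Stability.} If $J<J_*$, a single $\omega$ makes $S_k$ positive definite for all $k$. Since $\cL_k^\dagger S_k=S_k\cL_k$, this form is conserved, and the evolution is uniformly bounded.

\emph{Instability.} If $J>J_*$, then $\min_y\ell<0$ for all $\omega\in[0,U]$, including the endpoints, where $A_1=0$. The function $\ell$ is convex in $y$. It is concave in $\omega$, because $A_1$ and $A_2$ are concave and the lowest eigenvalue of a matrix is monotone and concave. By the minimax theorem there is $y_1\in[0,1]$ with $\ell(y_1,\omega)<0$ for all $\omega\in[0,U]$. The same holds for $-nU<\omega<0$, where $A_1<0$.

Let $\ell_*(y)=\max_{-nU<\omega\le U}\ell(y,\omega)$. This is well defined and continuous because $\ell\to-\infty$ uniformly as $\omega\to-nU$. We have $\ell_*(-1)>0>\ell_*(y_1)$. Let $y_2$ be the largest zero of $\ell_*$ below $y_1$, and $\omega_2$ a corresponding maximizer. Since $\ell(y,\omega)\ge A_1+\ell(y,U)$ for $0<\omega<U$, we have $\omega_2<U$. Therefore $A_2>A_1$ at $\omega_2$, and the upper eigenvalue of $M$ is positive there.

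For $y$ slightly above $y_2$, it follows that $\det M<0$ on a fixed real neighborhood of $\omega_2$. By continuity, the polynomial~(\ref{eq:char}) still has a root near $\omega_2$. That root is not real. The polynomial has real coefficients, so $\Gamma>0$. This proves Theorem~\ref{th:mott}.

\section{Analysis for the Quantum Dynamics\label{app:q}}

We use the counting of excited sites from Refs.~\cite{Pickl,FPP} and moving spatial weights in the spirit of Ref.~\cite{Faupin}. The last step is a Duhamel comparison of the kind used for classical instabilities \cite{Guo}.

Below, $\lesssim$ denotes an inequality up to a constant independent of $N$, $L$ and time, and a dot denotes $\partial_t+i[H,\cdot\,]$. We write $|x|$ for the graph distance of cell $x$ from the origin. For a vector of operators, $|O|^2=\sum_\alpha O_\alpha^\dagger O_\alpha$. We repeatedly use $|SO|^2\le\|S\|^2|O|^2$ for a numerical matrix $S$, and
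\[
O^\dagger\cdot O'+\mathrm{h.c.}\le\theta|O|^2+\theta^{-1}|O'|^2,\qquad\theta>0.
\]
Sectors of fixed particle number are finite dimensional, so no domain questions arise.

\subsection{Equations of motion}

On each site let $q=1-|0\rangle\langle0|$ and $\kappa=|\hat n_1-n|+\hat n_2$. Their sums over cell $x$ are $Q_x$ and $K_x$. These are diagonal in the occupation basis, and $Q_x\le\min(N,K_x)$. We need three estimates.

First, let $Y=\sum_i(|0\rangle\langle\zeta_i|)_i$ with $\zeta_i\perp|0\rangle$, summed over any set of sites. Then
\begin{equation}
Y^\dagger Y,\ YY^\dagger\le\Big(\sum_i\|\zeta_i\|^2\Big)\Big(1+\sum_iq_i\Big).\label{eq:E1}
\end{equation}
This follows from $\|Y\Psi\|\le\sum_i\|\zeta_i\|\|q_i\Psi\|$ and $[Y,Y^\dagger]\le\sum_i\|\zeta_i\|^2$.

Second, write $b=V\xi+b'$ with $b'=qbq$. Accordingly $B_x=VX_x+B'_x$, where $X_x=N^{-1/2}\sum_{i\in x}\xi_i$. Then
\begin{equation}
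|B_x'|^2,\ |B_x'^\dagger|^2\lesssim K_xQ_x/N.\label{eq:E2}
\end{equation}
Indeed, each spin component obeys $b'^\dagger b',\,b'b'^\dagger\le(n+2)\kappa$, and for $i\ne j$,
\[
|\av{b_i'\Psi,b_j'\Psi}|=|\av{q_jb_i'\Psi,q_ib_j'\Psi}|\lesssim\av{\kappa_iq_j+\kappa_jq_i}.
\]
The adjoints are treated in the same way. In particular, $|B_x|^2,|B_x^\dagger|^2\lesssim K_x+1$.

Third, let $o$ be a fixed bounded on-site operator with $\langle0|o|0\rangle=0$, and let $\bar o_x=N^{-1}\sum_{i\in x}o_i$. Then
\begin{equation}
|\bar o_x|^2,\ |\bar o_x^\dagger|^2\lesssim(Q_x+1)/N.\label{eq:E3}
\end{equation}
To see this, apply the Cauchy-Schwarz inequality to the part $oq$, and Eq.~(\ref{eq:E1}) to the part $o|0\rangle\langle0|$.

The commutators $[\xi_\alpha,b_\sigma^\dagger]$ and $[\xi_\alpha,b_\sigma]$ are bounded. Their expectations in $|0\rangle$ are $(\Sigma V^T)_{\alpha\sigma}$ and $0$. The exact Heisenberg equation is therefore
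\begin{gather}
i\dot X=\cL X+R,\label{eq:heis}\\
R_x=\Sigma V^T(\epsilon B')_x+\bar o_x(\epsilon B)_x+\bar o'_x(\epsilon B)_x^\dagger,\nonumber
\end{gather}
where the entries of the matrices $\bar o_x$ and $\bar o'_x$ obey Eq.~(\ref{eq:E3}). The two factors in each product act on different cells. Define
\[
\bar K_x=\sum_{|y-x|\le1}(K_y+1),\qquad\cE_x=\bar K_x\min(1,\bar K_x/N).
\]
The three estimates give
\begin{equation}
|R_x|^2\lesssim\cE_x,\qquad\dot K_x\lesssim\sum_{|y-x|\le1}|X_y|^2+\cE_x.\label{eq:local}
\end{equation}
For the second inequality, note that $\dot K_x=i(\epsilon B)_x^\dagger\cdot[B_x,K_x]+\mathrm{h.c.}$ We have $[X_x,K_x]=\Sigma X_x$. Also $[B'_x,K_x]$ obeys Eq.~(\ref{eq:E2}), because $[b',\kappa]$ has the matrix elements of $b'$ up to signs.

\subsection{Linear propagator}

Let $G(t)=e^{-i\cL t}$. Since $\cL$ is bounded and has range one, there is a constant $C_0$ with
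\begin{equation}
\|e^{-|x|/2}G(t)e^{|x|/2}\|^2\le e^{C_0t}.\label{eq:weight}
\end{equation}
For $J<J_*$, Theorem~\ref{th:mott} gives $\|G(t)\|\lesssim1$.

For $J>J_*$, let $\Omega=\{k:\Gamma_k\ge0.9\Gamma\}$. On $\Omega$ the eigenvalues are a conjugate pair and a real number, separated by at least $0.9\Gamma$. The spectral projectors are thus uniformly bounded, and $\|G_k(t)\|\lesssim e^{\Gamma_kt}$. Outside $\Omega$, the Schur triangular form gives $\|G_k(t)\|\lesssim(1+t)^2e^{0.9\Gamma t}$.

By continuity, for $L\ge L_0$ a fixed fraction of the wavevectors has $\Gamma_k\ge0.95\Gamma$. These dominate the contribution from outside $\Omega$. Consequently $\|G(t)\|\lesssim e^{\Gamma t}$ and
\begin{gather}
L^{-d}\sum_k\|G_k(t)\|^2\lesssim g(t),\label{eq:HS}\\
g(s)\lesssim e^{-1.8\Gamma(t-s)}g(t)\qquad(0\le s\le t),\label{eq:ggrow}\\
\sum_y\|G_{0y}(t)\|\lesssim(1+t)^{d/2}e^{\Gamma t}.\label{eq:l1}
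\end{gather}
The last bound uses the Cauchy-Schwarz inequality for $|y|\le2C_0t$, and Eq.~(\ref{eq:weight}) for the remaining $y$.

\subsection{Upper bounds}

We bound $\av{Q_0}$ at a time $T$, for any initial state supported on $\sum_xK_x\le1$. The origin is arbitrary, so the bound applies to every cell.

For $0\le t\le T$, choose a smooth nonincreasing function $a(t)$ with $a(T)=1$, and a function $\theta(t)>0$. With a velocity $v_0$ to be fixed, define
\begin{align*}
w_t(x)&=\min\big(1,e^{v_0(T-t)-|x|}\big),\\
K(t)&=\sum_xw_t(x)(K_x+1),\\
P(s,t)&=\sum_xw_s(x)\,|(G(s-t)X)_x|^2,\\
Z(t)&=\int_t^Ta(s)(2-e^{t-s})P(s,t)\,ds,\\
\beta(t)&=\int_t^Ta(s)\|G(s-t)\|^2\,ds.
\end{align*}
Let $K^{\rm out}$ be the part of $K$ with $|x|>v_0(T-t)$, so that $\partial_tK=-v_0K^{\rm out}$.

Call $x$ \emph{near} if $|x|\le v_0(T-t)+1$, and \emph{far} otherwise. Neighbors of near cells have weight at least $e^{-2}$, and neighbors of far cells contribute to $K^{\rm out}$. Weights of adjacent cells differ by at most a factor $e$. Hence
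\begin{equation}
\sum_{\rm near}\cE_x\lesssim K^2/N,\qquad\sum_{\rm far}w_t(x)\cE_x\lesssim K^{\rm out}.\label{eq:split}
\end{equation}
Equation~(\ref{eq:local}) then gives, with constants independent of $v_0$,
\begin{equation}
\dot K\le C_1P(t,t)+CK^2/N+(C-v_0)K^{\rm out}.\label{eq:Kdot}
\end{equation}

By Eq.~(\ref{eq:heis}), the time derivative of $G(s-t)X$ at fixed $s$ is $-iG(s-t)R$. Split $R$ into its near and far parts. For the near part we use the norm of $G$. For the far part, Eqs.~(\ref{eq:weight}) and (\ref{eq:split}) give
\[
\sum_xw_s(x)|(G(s-t)R^{\rm far})_x|^2\lesssim e^{(C_0-v_0)(s-t)}K^{\rm out}.
\]
Estimating the two cross terms with parameters $\theta(t)$ and $e^{t-s}/2$, we obtain
\begin{align*}
\dot P(s,t)\le{}&\big(\theta+\tfrac12e^{t-s}\big)P+\frac{C}{\theta N}\|G(s-t)\|^2K^2\\
&+Ce^{(C_0+1-v_0)(s-t)}K^{\rm out}.
\end{align*}
In $\dot Z$, the derivative of the factor $2-e^{t-s}$ absorbs the term $\frac12e^{t-s}P$. The lower limit of the integral contributes $-aP(t,t)$. For $v_0\ge C_0+2$ we find
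\[
\dot Z\le-aP(t,t)+\theta Z+\frac{C\beta}{\theta N}K^2+CaK^{\rm out}.
\]

Now set $W=aK+C_1Z$. The terms $P(t,t)$ cancel against those from Eq.~(\ref{eq:Kdot}). We fix $v_0$ so large that the coefficient of $K^{\rm out}$ is negative. Then
\begin{equation}
\dot W\le\theta W+C(a+\beta/\theta)K^2/N.\label{eq:Wdot}
\end{equation}

We next bound $K^2$ in terms of $W$. This does not follow from $aK\le W$, because the two operators do not commute. For any operator $O$, put $O'=[O,K]$. Since $K\ge1$,
\[
\{K,O^\dagger O\}=2O^\dagger KO+O'^\dagger O+O^\dagger O'\ge-O'^\dagger O'.
\]
Apply this to each term of $P(s,t)$. We have $[X_y,K]=w_t(y)\Sigma X_y$ and $\sum_yw_t(y)^2|X_y|^2\le3K$. It follows that $\{K,Z\}\ge-6\beta K$, and hence
\[
a^2K^2\le W^2+6C_1\beta W.
\]
With $\Lambda=C(a+\beta/\theta)/a^2$, Eq.~(\ref{eq:Wdot}) becomes
\begin{equation}
\dot W\le\theta W+\Lambda(W^2+\beta W)/N.\label{eq:ricc}
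\end{equation}

For a number $0<W_0\le N$, let $F=W/(W+W_0)$. Its derivative is exactly
\[
\dot F=W_0(W+W_0)^{-1}\dot W(W+W_0)^{-1}.
\]
The operator inequality~(\ref{eq:ricc}) therefore gives $\dot F\le[\theta+\Lambda(W_0+\beta)/N]F$. At the initial time, $F\le W/W_0$. At the final time, $W=K(T)$ is diagonal and $F\ge Q_0/(2N)$. Gr\"onwall's inequality yields
\begin{gather}
\av{Q_0}_T\le\frac{2N}{W_0}\,e^{I}\av{W(0)}_0,\label{eq:master}\\
I=\int_0^T\Big[\theta+\frac{\Lambda(W_0+\beta)}N\Big]dt.\nonumber
\end{gather}
To estimate the initial value, use $\sum_xw_s(x)\lesssim(1+T-s)^d$, Eq.~(\ref{eq:E1}) and Parseval's identity:
\begin{multline}
\av{W(0)}_0\lesssim a(0)(1+T)^d\\
+\int_0^Ta(s)(1+T-s)^dL^{-d}\sum_k\|G_k(s)\|^2\,ds.\label{eq:init}
\end{multline}

\emph{Stable case.} Put $T_1=1+T$. We may assume $T_1^4\le N$, since otherwise Eq.~(\ref{eq:stable}) is trivial. Choose $a=1$, $\theta=1/T_1$ and $W_0=N/T_1^3$. Then $\beta\lesssim T_1$ and $\Lambda\lesssim T_1^2$, so $I\lesssim1$. Also $\av{W(0)}_0\lesssim T_1^{d+1}$. Equation~(\ref{eq:master}) gives $\av{Q_0}_T\lesssim T_1^{d+4}$, which proves part (a).

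\emph{Unstable case.} We may likewise assume $g(T)\le N$. With $r=T-t$, choose $a=e^{3\Gamma r/2}$, $\theta=e^{-\Gamma r/2}$ and $W_0=N$. Then $\beta\lesssim e^{2\Gamma r}$ and $\Lambda\lesssim e^{-\Gamma r/2}$. By Eq.~(\ref{eq:ggrow}) with $s=0$,
\[
I\lesssim1+e^{3\Gamma T/2}/N\lesssim1.
\]
Equations~(\ref{eq:HS}), (\ref{eq:ggrow}) and (\ref{eq:init}) give $\av{W(0)}_0\lesssim g(T)$, because $(1+r)^de^{-0.3\Gamma r}$ is bounded and integrable. Thus
\begin{equation}
\av{Q_x}_T\lesssim g(T),\label{eq:upper}
\end{equation}
which is the upper bound in part (b).

For the spiral itself, all sites are equivalent and particle number is conserved, so $\av{\hat n}=n$ at all times. Since $\kappa=\hat n-n+2\max(n-\hat n_1,0)$, we obtain
\begin{equation}
\av{K_x}\le2n\av{Q_x},\qquad1-m=\frac{2}{n}\av{n-\hat n_1}\le2\rho.\label{eq:KQ}
\end{equation}
This proves the upper bounds on $1-m$.

\subsection{Lower bounds}

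Let $\Psi$ be the initial spiral. It is annihilated by $X_{y1}$ and $X_{y2}$, and the one-hole states $X_{y3}\Psi$ are orthonormal. The vector $(G(T)X)_{0\alpha}\Psi$ therefore has squared norm
\[
g_\alpha(T)=L^{-d}\sum_k|G_k(T)_{\alpha3}|^2.
\]
Let $\Phi$ be this vector after normalization, and let $\Psi_t$ and $\Phi_t$ be the evolved states. Equation~(\ref{eq:upper}) applies to both, and Eq.~(\ref{eq:KQ}) applies to $\Psi_t$.

Since $b'=qb'$, each component of $B'_y$ satisfies
\[
|\av{\Phi_t,B_y'\Psi_t}|\lesssim N^{-1/2}\av{Q_y}_{\Phi_t}^{1/2}\av{K_y}_{\Psi_t}^{1/2}.
\]
In the other terms of $R$, move $\bar o$ or $\bar o'$ onto $\Phi_t$ and use Eq.~(\ref{eq:E3}). Altogether,
\[
|\av{\Phi_t,R_{y\alpha}\Psi_t}|\lesssim g(t)/\sqrt N .
\]
Duhamel's formula for Eq.~(\ref{eq:heis}), together with Eqs.~(\ref{eq:ggrow}) and (\ref{eq:l1}), now gives
\begin{multline*}
\big|\av{\Phi_T,X_{0\alpha}\Psi_T}-\sqrt{g_\alpha(T)}\big|\\
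\lesssim\frac{g(T)}{\sqrt N}\int_0^\infty(1+r)^{d/2}e^{-0.8\Gamma r}dr.
\end{multline*}
Hence
\begin{equation}
\|X_{0\alpha}\Psi_T\|\ge\sqrt{g_\alpha(T)}-Cg(T)/\sqrt N.\label{eq:lower}
\end{equation}

Take $\alpha=3$. The relations $G_k^\dagger\Sigma G_k=G_k\Sigma G_k^\dagger=\Sigma$ imply $\mathrm{Tr}\,G_k^\dagger G_k=4|(G_k)_{33}|^2-1$. The left side is at least $e^{2\Gamma_kT}$, so $g_3\ge g/4$. If $g/N$ is below a small constant, Eqs.~(\ref{eq:E1}) and (\ref{eq:lower}) give $N\rho+1\ge g/8$. For $g\ge16$ this is the lower bound in part (b).

For the N\'eel order parameter, take $\alpha=2$. At $p=\pi$, Eq.~(\ref{eq:L}) gives
\[
\big|[(\omega-\cL_k)^{-1}]_{23}\big|=\frac{\sqrt n\,|v_k|\,|\omega-U|}{|\det(\omega-\cL_k)|}.
\]
On the compact set $\Omega$ we have $v_k\ne0$, and the unstable root obeys $|\omega-U|\ge0.9\Gamma$. Its residue is therefore bounded away from zero. The other two roots contribute a bounded amount to $G_k(T)$. Thus $g_2\gtrsim g$ once $g$ exceeds a constant.

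Finally, the Cauchy-Schwarz inequality gives $X_{02}^\dagger X_{02}\le\sum_{i\in0}\hat n_{i2}$, whose expectation is $nN(1-m)/2$. Equation~(\ref{eq:lower}) then yields $1-m\gtrsim g/N$ in the stated range. This completes the proof of Theorem~\ref{th:q}.

\end{document}
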